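\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\title{Pointwise estimates of weighted Bergman kernels via analytic discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dall'Ara proved that weighted Bergman kernels in $\C^n$ decay exponentially off the diagonal if the weighted Kohn Laplacian is coercive. We deduce coercivity from a condition on analytic discs, which is also necessary up to logarithmic factors, without any assumption on the ratios of the eigenvalues of the complex Hessian. We also strengthen the estimate: the loss in the prefactor disappears, and a direction-dependent distance of Kobayashi type is added to the exponent.

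The main tool is an approximation theorem. A Lipschitz function that nearly satisfies the sub-mean value inequality on discs of polynomially bounded area is close to a plurisubharmonic function.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and earlier results}
By a \emph{weight} we mean a $C^2$ plurisubharmonic function $\varphi:\C^n\to\R$. Its Bergman kernel $K_\varphi$ is the reproducing kernel of the space $A^2(\C^n,\varphi)$ of entire functions $F$ with
\[
\|F\|_\varphi^2:=\int_{\C^n}|F|^2e^{-2\varphi}<+\infty .
\]
We want to bound $K_\varphi(z,w)$ by geometric quantities attached to $\varphi$.

For $n=1$ and $\Delta\varphi$ a doubling measure, this was done by Christ \cite{christ}; see also \cite{MO}. Delin \cite{delin} treated strictly plurisubharmonic weights in $\C^n$. To allow a degenerate complex Hessian, Dall'Ara \cite{dallara} considered weights with an $L^\infty$-doubling Laplacian, and the radius
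\begin{equation}\label{rho}
\rho(z):=\sup\Big\{r>0:\ r^2\sup_{B(z,r)}\Delta\varphi\leq1\Big\}.
\end{equation}
Suppose that $\kappa\geq\rho$ is a bounded radius function and that the weighted Kohn Laplacian $\Box_\varphi$ is $\kappa^{-1}$-coercive, that is, $\Box_\varphi\geq\kappa^{-2}$ (Section \ref{prel} has the definitions). His main theorem is then the bound
\begin{equation}\label{old}
|K_\varphi(z,w)|\leq Ce^{\varphi(z)+\varphi(w)}\,\frac{\kappa(z)}{\rho(z)}\,\frac{e^{-\eps d_\kappa(z,w)}}{\rho(z)^n\rho(w)^n},
\end{equation}
where $d_\kappa$ is the distance with length element $|dz|/\kappa$.

The hypothesis was verified in \cite{dallara} when the eigenvalues of the Hessian are comparable, and in \cite{dallara2} for certain sums of squares of monomials in $\C^2$. Berger, Dall'Ara and Son \cite{BDS} obtained exponential decay on Hermitian manifolds, assuming coercivity together with an upper bound on the curvature of the weight in the same metric. Liu, Wang and Zeng \cite{LWZ} recently covered weights at bounded distance from one with comparable eigenvalues. Two questions raised in \cite{dallara} seem to have remained open for general weights: how to find $\kappa$ when the eigenvalues are not comparable, and whether a direction-dependent form of coercivity gives better bounds.

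\subsection{Main results}
For an analytic disc $f:\overline\D\to\C^n$ put
\[
J_\varphi(f):=\fint_\T\varphi\circ f-\varphi(f(0)).
\]
Let $k_\varphi(z,v)$ be the metric defined like the Kobayashi--Royden metric, but using only discs with $J_\varphi(f)\leq1$. Let $r_\varphi(z)$ be the supremum of $|f'(0)|$ over such discs centered at $z$.

We prove (Theorem \ref{local-thm}) that, for \emph{every} weight, the bottom of the spectrum of $\Box_\varphi$ on a ball is governed by $r_\varphi^{-2}$, up to powers of the logarithm of the size of $\Delta\varphi$. The logarithm in our lower bound is sharp. For a doubling weight and a radius function $\kappa\geq\rho$, it follows that $\Box_\varphi$ is $\kappa^{-1}$-coercive as soon as
\begin{equation}\label{disc-cond}
r_\varphi\leq c_0\frac{\kappa}{\sqrt L},\qquad\text{where}\quad L:=\log\frac{e\kappa}{\rho}
\end{equation}
and $c_0$ is a small constant. Corollary \ref{growth} gives a formula for such a $\kappa$, which is finite for every weight covered by \eqref{old}. It also identifies the best power growth of a coercivity function with the best power decay of $r_\varphi$.

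Our main result (Theorem \ref{main}) states that, under either \eqref{disc-cond} or $\kappa^{-1}$-coercivity,
\begin{equation}\label{new}
|K_\varphi(z,w)|\leq Ce^{\varphi(z)+\varphi(w)}\,\frac{e^{-\eps(d_\kappa(z,w)+d_*(z,w))}}{\rho(z)^n\rho(w)^n},
\end{equation}
where $d_*$ is the length distance of $k_\varphi/L$. Thus the factor $\kappa/\rho$ in \eqref{old} is never needed, $\kappa$ may be unbounded, and there is additional decay in the directions in which the discs are short. Under \eqref{disc-cond} we also prove
\begin{equation}\label{new-normalized}
|K_\varphi(z,w)|\leq C\sqrt{K_\varphi(z,z)K_\varphi(w,w)}\;e^{-\eps d_\kappa(z,w)},
\end{equation}
which has the exact size on the diagonal.

\subsection{Plan of the paper and origin of the methods}
Section \ref{prel} collects the $L^2$ theory. The removal of $\kappa/\rho$ needs nothing beyond this section, which adapts ideas of \cite{agmon,delin,BC,dallara}. In Section \ref{disc-sec} we estimate how far a disc can travel in terms of the logarithm of its area.

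Section \ref{approx-sec} is the core of the paper. Poletsky's theorem \cite{poletsky} computes plurisubharmonic envelopes by analytic discs, but gives no control on their area. We show that polynomial area suffices if the error is allowed to double. The idea of varying an extremal disc along a holomorphic frame that is unitary on the boundary, for a metric given by the Aubin--Yau theorem, comes from OpenAI's proof of Kobayashi's canonical ampleness conjecture for K\"ahler manifolds \cite{openai}. It is developed further, in connection with disc envelopes, in \cite{LSWZ,QT}. Our contribution is its quantitative use: an extremal disc of polynomial area has half of its boundary in the approximate contact set of an obstacle problem.

In Section \ref{coerc-sec} we obtain bounded perturbations of the weight with large Hessian, and from them coercivity, in the manner of Catlin \cite{catlin87}. The converse is a weighted relative of the necessary conditions in \cite{catlin83,KZ}. Section \ref{bergman-sec} contains the kernel estimates and Section \ref{ex-sec} the examples. A classical factorization lemma is proved in the Appendix.

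\subsection{Open questions}
Section \ref{ex-sec} shows that neither half of Theorem \ref{local-thm} holds without logarithms. We do not know the best power of the logarithm in its second half or in $d_*$. Nor do we know whether the logarithms can be dropped for polynomial weights of fixed degree.

\section{Preliminaries}\label{prel}

We write $\D$, $\T$ and $\B$ for the unit disc, the unit circle and the unit ball of $\C^n$, and $tB$ for the concentric dilate of a ball $B$. Unless otherwise stated, $C$ and $c$ are positive constants depending only on $n$.

\subsection{Weights}
The complex Hessian is given by $(H_\varphi v,v)=\sum_{j,k}\partial_j\dbar_k\varphi\,v_j\overline v_k$, so that $0\leq H_\varphi\leq\frac14\Delta\varphi\, I$. For $B=B(z,R)$ we set
\[
\Lambda(B):=1+R^2\sup_B\Delta\varphi,\qquad \ell(B):=\log(e\Lambda(B)).
\]
If $U$ is open, $K_U(z)$ is the supremum of $|F(z)|^2$ over holomorphic functions on $U$ with $\int_U|F|^2e^{-2\varphi}\leq1$. We use the following lemma of Delin \cite{delin}; see also \cite[Section 5]{dallara}.

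\begin{lem}\label{gauge}
On $B=B(z,R)$ one can write $\varphi=\psi+\Re F$, with $F$ holomorphic and $|\psi|\leq CR^2\sup_B\Delta\varphi$. In particular, $K_B(z)\leq CR^{-2n}e^{2\varphi(z)}$ if $R^2\sup_B\Delta\varphi\leq1$.
\end{lem}

\subsection{Radius functions}\label{radius-sec}
A \emph{radius function} is a Borel function $\kappa:\C^n\to(0,+\infty)$ such that $C_\kappa^{-1}\leq\kappa(w)/\kappa(z)\leq C_\kappa$ whenever $w\in B(z,\kappa(z))$. A weight is \emph{doubling} if $\Delta\varphi\not\equiv0$ and
\[
\sup_{B(z,2r)}\Delta\varphi\leq C_\varphi\sup_{B(z,r)}\Delta\varphi\qquad\forall z\in\C^n,\ r>0.
\]
The admissible weights of \cite{dallara} are doubling, as are all non-pluriharmonic polynomial weights. For a doubling weight, $\Delta\varphi$ grows at most polynomially. Moreover, by \cite[Section 4]{dallara}, \eqref{rho} defines a radius function whose constant depends only on $C_\varphi$, and $(4C_\varphi)^{-1}\leq\rho(z)^2\sup_{B(z,\rho(z))}\Delta\varphi\leq1$.

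Given a doubling weight and a radius function $\kappa\geq\rho$, we call a constant \emph{allowable} if it depends only on $n$, $C_\varphi$ and $C_\kappa$. The symbols $\lesssim$ and $\approx$ hide allowable constants. We record three elementary facts.

\begin{enumerate}
\item[(R1)] The function $d_\kappa(z,\cdot)$ is locally Lipschitz with gradient $\lesssim\kappa^{-1}$, and is $\lesssim1$ on $B(z,\kappa(z))$. It tends to infinity at infinity, because $\kappa(w)\leq\max\{|w|,C_\kappa\kappa(0)\}$.
\item[(R2)] There are a locally finite family of balls $B_j=B(x_j,\kappa(x_j))$ with overlap $\lesssim1$, and real functions $\chi_j\in C_c^\infty(\frac12B_j)$ with $\sum\chi_j^2=1$ and $|\nabla\chi_j|\lesssim\kappa^{-1}$. To see this, take a maximal disjoint family of balls $B(x_j,\kappa(x_j)/(4+4C_\kappa^2))$; the balls $\frac14B_j$ then cover $\C^n$.
\item[(R3)] If $w\in B=B(z,\kappa(z))$, then $\ell(B)\approx L(w)$. Indeed, by doubling, $\Lambda(B)\approx\Lambda(B(w,\kappa(w)))$, and the latter lies between $t^2/(4C_\varphi)$ and $1+C_\varphi t^{2+\log_2C_\varphi}$, where $t=\kappa(w)/\rho(w)$.
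\end{enumerate}

\subsection{The weighted Kohn Laplacian}
A \emph{test form} is a smooth compactly supported $(0,1)$-form $u=\sum u_jd\overline z_j$. We write $\partial h\cdot u=\sum\partial_jh\,u_j$, so that $\dbar^*_\varphi u=-\sum\partial_ju_j+2\,\partial\varphi\cdot u$. The quadratic form of $\Box_\varphi$ satisfies the Morrey--Kohn--H\"ormander identity
\begin{equation}\label{MKH}
\E_\varphi(u):=\|\dbar u\|_\varphi^2+\|\dbar^*_\varphi u\|_\varphi^2=\sum_{j,k}\|\dbar_ku_j\|_\varphi^2+2\int(H_\varphi u,u)e^{-2\varphi}.
\end{equation}
The operator $\Box_\varphi$ is \emph{$\mu$-coercive} if $\E_\varphi(u)\geq\|\mu u\|_\varphi^2$ for all test forms. These are dense in the domain of $\E_\varphi$ \cite{haslinger}, so this agrees with the definition in \cite{dallara}. In the setting of (R2), the Leibniz rule gives
\begin{equation}\label{IMS}
\sum_j\E_\varphi(\chi_ju)\lesssim\E_\varphi(u)+\|\kappa^{-1}u\|_\varphi^2.
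\end{equation}

We use three standard existence theorems. In the first two, which go back to H\"ormander \cite{hormander} (see \cite{demailly}), $\alpha$ is a $\dbar$-closed $(0,1)$-form. The third is a case of the Ohsawa--Takegoshi theorem \cite{ohsawa,demailly}.
\begin{enumerate}
\item[(E1)] If $\|\alpha\|_\varphi<\infty$ and $|(u,\alpha)_\varphi|\leq a\,\E_\varphi(u)^{1/2}$ for all test forms, then $\dbar v=\alpha$ has a solution with $\|v\|_\varphi\leq a$.
\item[(E2)] If $\Phi$ is plurisubharmonic on $\C^n$, possibly singular, and $\Phi-|z|^2$ is plurisubharmonic near the support of $\alpha$, then $\dbar v=\alpha$ has a solution with $\|v\|_\Phi\leq\|\alpha\|_\Phi$, provided the latter is finite.
\item[(E3)] There is an entire function $F$ with $F(0)=e^{\varphi(0)}$ and $\int|F|^2e^{-2\varphi}(1+|z|^2)^{-n-1}\leq C$.
\end{enumerate}

The next lemma is the usual way of exploiting a bounded perturbation of the weight.

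\begin{lem}\label{twist}
Let $\Omega$ be open, $\sigma\in C^2(\Omega)$, $|\sigma|\leq1$, and $H_\varphi+H_\sigma\geq M$, where $M\geq0$ is a Hermitian matrix. Then every test form supported in $\Omega$ satisfies
\[
\int\big((Mu,u)+|\partial\sigma\cdot u|^2\big)e^{-2\varphi}\leq C\E_\varphi(u).
\]
\end{lem}

\begin{proof}
Put $\psi=e^{\sigma-1}/8$, so that $e^{-2}/8\leq\psi\leq1/8$. Then $(H_{\varphi+\psi}u,u)\geq\psi\big((Mu,u)+|\partial\sigma\cdot u|^2\big)$ and $\dbar^*_{\varphi+\psi}u=\dbar^*_\varphi u+2\psi\,\partial\sigma\cdot u$. Identity \eqref{MKH} for $\varphi+\psi$ gives
\[
2\int\psi\big((Mu,u)+|\partial\sigma\cdot u|^2\big)e^{-2\varphi-2\psi}\leq2\E_\varphi(u)+8\int\psi^2|\partial\sigma\cdot u|^2e^{-2\varphi-2\psi}.
\]
Since $8\psi^2\leq\psi$, the last term can be absorbed.
\end{proof}

\subsection{An Agmon-type inequality}

\begin{lem}\label{agmon}
Let $h$ be a bounded real Lipschitz function with $\|\partial h\cdot u\|_\varphi^2\leq\frac14\E_\varphi(u)$ for all test forms. If $U\ni z$ and $V\ni w$ are open, then
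\[
|K_\varphi(z,w)|\leq2\exp\Big(\sup_Uh-\inf_Vh\Big)\sqrt{K_U(z)K_V(w)}.
\]
\end{lem}

\begin{proof}
Let $P$ be the orthogonal projector onto $A^2=A^2(\C^n,\varphi)$, and omit the subscript $\varphi$. If $x\in e^{\pm h}A^2$, then $\dbar x=\pm x\dbar h$, so (E1) gives $\|x-Px\|\leq\frac12\|x\|$. Equivalently,
\begin{equation}\label{angle}
\|x-Px\|^2\leq\tfrac13\|Px\|^2,\qquad\|x\|^2\leq\tfrac43\|Px\|^2.
\end{equation}
Let $x=e^hP(e^{-h}F)$, where $\|F\|<\infty$. The operator $Pe^{-h}$ on $A^2$ is positive and bounded below, hence onto. So there is $y\in e^{-h}A^2$ with $Py=Px$. Since $e^hy\in A^2$, we have $(x,y)=(F,y)$. On the other hand, \eqref{angle} gives $|(x,y)|\geq\frac23\|Px\|^2\geq\frac12\|x\|\|y\|$. Therefore $\|e^hPe^{-h}\|\leq2$.

Let $F_z$ and $F_w$ be the weighted Bergman kernels of $U$ at $z$ and of $V$ at $w$, extended by zero. Then $PF_z=K_\varphi(\cdot,z)$, and so $K_\varphi(w,z)=(PF_z,F_w)$. This has modulus at most $2\|e^hF_z\|\|e^{-h}F_w\|$, while $\|F_z\|^2=K_U(z)$ and $\|F_w\|^2=K_V(w)$.
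\end{proof}

\section{The disc metric of a weight}\label{disc-sec}

A \emph{disc} is a $\C^n$-valued map $f$ holomorphic near $\overline\D$. It is a disc \emph{in} $\Omega$ if $f(\overline\D)\subset\Omega$, and its \emph{area} is $\int_\D|f'|^2$. For continuous $g$ we put $J_g(f):=\fint_\T g\circ f-g(f(0))$. If $g$ is $C^2$, Green's formula reads
\begin{equation}\label{green}
J_g(f)=\frac1{2\pi}\int_\D\log\frac1{|\zeta|}\,\Delta(g\circ f),\qquad\Delta(g\circ f)=4(H_g(f)f',f').
\end{equation}

\begin{dfn}
The disc metric and the disc radius of a weight $\varphi$ are
\begin{align*}
k_\varphi(z,v)&:=\inf\{t>0:\ f(0)=z,\ tf'(0)=v\text{ for a disc $f$ with }J_\varphi(f)\leq1\},\\
r_\varphi(z)&:=\sup\{|f'(0)|:\ f\text{ is a disc},\ f(0)=z,\ J_\varphi(f)\leq1\}\in(0,+\infty].
\end{align*}
\end{dfn}

Clearly $k_\varphi$ is absolutely homogeneous in $v$ and $k_\varphi(z,v)\geq|v|/r_\varphi(z)$. If $J_\varphi(f)\leq1$ and $0<s<1$, then $J_\varphi(f(s\,\cdot))<1$ by \eqref{green}. This strict inequality survives small perturbations of the disc, so $k_\varphi$ is upper semicontinuous. Linear discs show that
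\begin{equation}\label{k-upper}
k_\varphi(z,v)\leq|v|/R\qquad\text{if}\quad R^2\sup_{B(z,R)}\Delta\varphi\leq1.
\end{equation}
In particular, $k_\varphi(z,v)\leq|v|/\rho(z)$ and $r_\varphi\geq\rho$ for doubling weights.

\begin{lem}\label{travel}
Let $\Lambda,\mathcal A\geq1$ and assume that $\Delta\varphi\leq\Lambda$ on $2\B$. Let $f$ be a disc in $\B$ of area at most $\mathcal A$, and put $\Xi:=J_\varphi(f)+\log(e\Lambda\mathcal A)$. There is an absolute constant $C_1\geq1$ such that:
\begin{enumerate}
\item[\emph{(i)}] $\int_\D|\zeta|^{-1}k_\varphi(f,f')\leq C_1\Xi$;
\item[\emph{(ii)}] $J_Q(f)\leq C_1\Xi$ for every Hermitian form $Q(v)=(Mv,v)$ such that $0\leq Q(v)\leq k_\varphi(w,v)^2$ for all $w\in\B$ and $v\in\C^n$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $q=\Delta(\varphi\circ f)\geq0$ and $\delta(\zeta)=\frac14\min\{|\zeta|,1-|\zeta|\}$. Let $D_\zeta$ be the planar disc with center $\zeta$ and radius $\delta(\zeta)$, and let $m(\zeta)=\int_{D_\zeta}q$.

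Fix $\zeta\neq0$ and let $q^*$ be the Hardy--Littlewood maximal function of $q1_{D_\zeta}$. For $\xi\in\frac12D_\zeta$ and $0<t\leq\delta(\zeta)/2$,
\[
J_\varphi(f(\xi+t\,\cdot))=\frac1{2\pi}\int_0^t\Big(\int_{|\xi'-\xi|<s}q\Big)\frac{ds}s\leq\frac{t^2}4q^*(\xi).
\]
Hence $k_\varphi(f(\xi),f'(\xi))\leq2/\delta(\zeta)+\sqrt{q^*(\xi)}$. The weak $(1,1)$ bound for the maximal function implies $\int_{\frac12D_\zeta}\sqrt{q^*}\leq C\delta(\zeta)\sqrt{m(\zeta)}$, and therefore
\begin{equation}\label{whitney}
\fint_{\frac12D_\zeta}k_\varphi(f,f')\leq C\frac{\sqrt{1+m(\zeta)}}{\delta(\zeta)}.
\end{equation}

Let $\eta=(8\Lambda\mathcal A)^{-1}$ and $S=\{\eta<|\zeta|<1-\eta\}$. If $\xi\in D_\zeta$, then $\delta(\xi)$ and $|\xi|$ are comparable to $\delta(\zeta)$ and $|\zeta|$. Also, $\delta(\xi)/|\xi|\leq\log(1/|\xi|)$. By Fubini's theorem and \eqref{green},
\begin{equation}\label{sum}
\int_S\frac{1+m(\zeta)}{|\zeta|\,\delta(\zeta)}\leq C\log\frac1\eta+C\int_\D\frac{\delta(\xi)}{|\xi|}q(\xi)\leq C\,\Xi.
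\end{equation}

(i) If $2\eta<|\xi|<1-2\eta$ and $|\zeta-\xi|<\delta(\xi)/4$, then $\zeta\in S$ and $\xi\in\frac12D_\zeta$. Divide \eqref{whitney} by $|\zeta|$ and integrate over $S$. By \eqref{sum}, the annulus $2\eta<|\xi|<1-2\eta$ contributes at most $C\Xi$ to the integral in (i). Elsewhere we use $k_\varphi(f,f')\leq\sqrt\Lambda|f'|$, which follows from \eqref{k-upper}. On $|\xi|\leq2\eta$ we have $|f'|\leq2$, and the contribution is at most $C\sqrt\Lambda\,\eta$. On $|\xi|\geq1-2\eta$ it is at most $C\sqrt{\Lambda\eta\mathcal A}$, by the Cauchy--Schwarz inequality. Both quantities are bounded.

(ii) The function $Q(f')^{1/2}$ is subharmonic, so \eqref{whitney} gives $Q(f')\leq C(1+m)/\delta^2$. The circular means of $Q(f')$ increase with the radius, so \eqref{green} gives $J_Q(f)\leq C\int_{1/2<|\zeta|<1}\delta\,Q(f')$. By \eqref{sum}, the part of this integral in $S$ is at most $C\Xi$. The rest is at most $\eta\Lambda\mathcal A\leq1$.
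\end{proof}

\section{Discs of controlled area and plurisubharmonic approximation}\label{approx-sec}

The result of this section involves no weight.

\begin{thm}\label{approx}
There is a constant $C_n$ with the following property. Let $\Lambda\geq1$, $m\geq0$, and let $g:\overline\B\to\R$ be $\Lambda$-Lipschitz. Assume that $J_g(f)\geq-m$ for every disc $f$ in $\B$ of area at most $C_n\Lambda^{8n}$. Then there is a smooth plurisubharmonic function $\Psi$ on $\C^n$ with
\[
|\Psi-g|\leq2m+41\qquad\text{on }\B.
\]
\end{thm}

We need two lemmas. The first follows from the Wiener--Masani factorization \cite{WM}, and is proved in the Appendix.

\begin{lem}\label{szego}
Let $W$ be a measurable function from $\T$ to the positive Hermitian $n\times n$ matrices, with $W$ and $W^{-1}$ bounded. If $\fint_\T(Wp,p)\geq|p(0)|^2$ for every holomorphic polynomial $p:\C\to\C^n$, then $\fint_\T\log\det W\geq0$.
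\end{lem}

The second is a flat version of the extremal disc argument of \cite{openai}, with a bound on the area.

\begin{lem}\label{extremal}
Let $\Psi\in C^2(\C^n)$ have a bounded complex Hessian with $H_\Psi\geq\eta I$, where $\eta>0$. Assume that $|\Psi-A|z|^2|\leq4A$ for some $A\geq2$. Then every $x\in\C^n$ is the center of a disc $f$ such that
\[
J_\Psi(f)\leq16,\qquad\int_\D|f'|^2\leq\frac{16\pi}\eta,\qquad\fint_\T\log\det H_\Psi(f)\geq-1.
\]
\end{lem}

\begin{proof}
On the discs $f=x+\sum_{k=1}^Na_k\zeta^k$ consider
\[
\mathcal F(f):=J_\Psi(f)-|a_1|^2\geq\frac A2\sum_k|a_k|^2-8A.
\]
This functional has a minimizer $f_N$, and it vanishes on the constant disc. Hence the coefficients of $f_N$ satisfy $\sum|a_k|^2\leq16$, and $J_\Psi(f_N)\leq|a_1|^2\leq16$.

The derivative of $s\mapsto\mathcal F(f_N(s\,\cdot))$ vanishes at $s=1$. By the divergence theorem, this means
\[
\frac2\pi\int_\D(H_\Psi(f_N)f_N',f_N')=2|a_1|^2.
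\]
So the area $\pi\sum k|a_k|^2$ of $f_N$ is at most $16\pi/\eta$, for every $N$. In particular, a subsequence of $(f_N)$ converges in $L^2(\T)$, and almost everywhere, to some $f_\infty$.

Let $p$ be a polynomial of degree less than $N$. The function $\C\ni t\mapsto\mathcal F(f_N+t\zeta p)$ has a minimum at $0$, so its Laplacian there is non-negative:
\[
\fint_\T(H_\Psi(f_N)p,p)\geq|p(0)|^2.
\]
By dominated convergence, $W=H_\Psi(f_\infty)$ satisfies the hypothesis of Lemma \ref{szego}. For the same reason, $\fint_\T\log\det H_\Psi(f_N)\to\fint_\T\log\det W\geq0$ along the subsequence. Take $f=f_N$ with $N$ large in this subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
\emph{Step 1: a periodic obstacle.} We may assume that $g(0)=0$. Extend $g$ to a $\Lambda$-Lipschitz function on $\C^n$ and truncate it between $\pm\Lambda(2-|z|)_+$, which does not change it on $\overline\B$. Mollifying at scale $1/\Lambda$ gives a smooth function $g_1$, supported in $3\overline\B$, with
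\[
|g_1-g|\leq1,\qquad|g_1|\leq2\Lambda,\qquad-AI\leq H_{g_1}\leq AI,\qquad A=C\Lambda^2\geq2\Lambda.
\]
Put $\Pi(z)=A(|z|^2-1)$. Fix a smooth $\theta:\R\to\R$ with $t_+\leq\theta(t)\leq t_++1$, and $\theta(t)=t_+$ for $|t|\geq1$. Then $g_2=g_1+\theta(\Pi)-\Pi$ is supported in $3\overline\B$, and satisfies $|g_2|\leq3A$ and $\Delta g_2\leq CA^2$. Denote by $\sharp$ the sum of the translates by the lattice $10\Z^{2n}$, and put
\[
V=\Pi+g_1^\sharp,\qquad U=\Pi+g_2^\sharp,\qquad\mathcal Q=[-5,5]^{2n}.
\]
Then $V$ is plurisubharmonic and $V\leq U$ on $\C^n$. Moreover,
\[
U\leq V+1\ \text{ on }\mathcal Q\setminus\B,\qquad g-1\leq U\leq g+2\ \text{ on }\overline\B,\qquad V\geq g-1\ \text{ on }\partial\B.
\]

We claim that
\begin{equation}\label{U-defect}
J_U(f)\geq-m-3
\end{equation}
for every disc $f$ in $\C^n$ with $f(0)\in\mathcal Q$ and area at most $C_n\Lambda^{8n}$. Let $v$ be the Poisson integral of $U\circ f|_\T$. Then $v\geq V\circ f$ on $\overline\D$, which proves the claim if $f(0)\notin\B$.

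If $f(0)\in\B$, let $\Omega$ be the component of $\{\zeta\in\D:|f(\zeta)|<1\}$ containing $0$. It is simply connected by the maximum principle, so there is a conformal map $\phi:\D\to\Omega$ fixing $0$. For $s<1$, $f_s=f\circ\phi(s\,\cdot)$ is a disc in $\B$ whose area does not exceed that of $f$. We have $v\geq g\circ f-1$ on $\partial\Omega$: on $\partial\Omega\cap\D$ because $|f|=1$ and $v\geq V\circ f$ there, and on $\partial\Omega\cap\T$ because $v=U\circ f$ there. As $s\to1$, the curves $\phi(s\T)$ tend uniformly to $\partial\Omega$, so
\[
v(0)=\fint_\T v\circ\phi(s\,\cdot)\geq\fint_\T g\circ f_s-1-o(1)\geq g(f(0))-m-1-o(1).
\]
This proves \eqref{U-defect}.

\emph{Step 2: a Monge--Amp\`ere equation.} Let $(X,\omega)$ be a compact K\"ahler manifold, $\beta>0$ and $G\in C^\infty(X,\R)$. The Aubin--Yau theorem \cite{aubin,yau} gives a smooth $\tau$ with $\omega+i\partial\dbar\tau>0$ and $(\omega+i\partial\dbar\tau)^n=e^{\beta\tau+G}\omega^n$. We apply it to $X=\C^n/10\Z^{2n}$, $\omega=i\partial\dbar\Pi$ and $G=-\beta g_2^\sharp$. We get a smooth strictly plurisubharmonic $\Psi=\Pi+\tau$, with $\tau$ periodic and
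\begin{equation}\label{MA}
\det H_\Psi=A^ne^{\beta(\Psi-U)}.
\end{equation}
Evaluating \eqref{MA} at a maximum and at a minimum of $\tau$ gives $|\tau|\leq3A$. At a maximum of the periodic function $\Delta\Psi$, the concavity of $\log\det$ gives
\[
\beta(\Delta\Psi-\Delta U)=\Delta\log\det H_\Psi\leq\operatorname{tr}\big(H_\Psi^{-1}H_{\Delta\Psi}\big)\leq0.
\]
Hence $\Delta\Psi\leq\sup\Delta U$ everywhere. It follows that $H_\Psi+I\leq A_1I$, where $A_1=C\Lambda^4$ does not depend on $\beta$.

Put $\eta=\frac12e^{-2}A_1^{-2n}$, and define $C_n$ by $C_n\Lambda^{8n}=16\pi/\eta$. Choose $\beta$ so large that $A^ne^\beta\geq A_1^n$ and $A^ne^{-\beta}\leq\eta^n$. By \eqref{MA}, we have $\Psi\leq U+1$ everywhere, and the least eigenvalue of $H_\Psi$ is at most $\eta$ on
\[
S:=\{U-\Psi>1\}.
\]

\emph{Step 3: the lower bound.} Let $\mu$ be the maximum of the periodic function $U-\Psi$, attained at $x\in\mathcal Q$. We may assume $\mu\geq0$. Apply Lemma \ref{extremal} at $x$ to $\Psi+\eta|z|^2$, with $A+\eta$ in place of $A$. The resulting disc satisfies $J_\Psi(f)\leq16$ and \eqref{U-defect}.

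Let $p$ be the normalized measure of $\T\cap f^{-1}(S)$. The determinant of $H_\Psi+\eta I$ is at most $A_1^n$ everywhere, and at most $2\eta A_1^n$ on $S$. Therefore
\[
-1\leq n\log A_1+p\log(2\eta)=n\log A_1-2p(1+n\log A_1),
\]
that is, $p\leq1/2$. Consequently
\[
\mu=\fint_\T(U-\Psi)\circ f+J_\Psi(f)-J_U(f)\leq1+\frac\mu2+16+m+3.
\]
Thus $\mu\leq2m+40$, and $g-2m-41\leq\Psi\leq g+3$ on $\B$.
\end{proof}

\section{Analytic discs and coercivity}\label{coerc-sec}

\subsection{Bounded perturbations of the weight}

\begin{prop}\label{barrier}
Let $\varphi$ be a weight, $B$ a ball and $\ell=\ell(B)$.
\begin{enumerate}
\item[\emph{(i)}] Let $M$ be a Hermitian matrix with $0\leq(Mv,v)\leq k_\varphi(w,v)^2$ for all $w\in\frac12B$ and $v\in\C^n$. Then there is $\sigma\in C^2(\frac12B)$ with $|\sigma|\leq1$ and $H_\varphi+H_\sigma\geq cM/\ell$.
\item[\emph{(ii)}] Let $h:\frac12B\to\R$ satisfy $|h(\gamma(1))-h(\gamma(0))|\leq\ell^{-1}\int_0^1k_\varphi(\gamma,\gamma')$ for every $C^1$ curve $\gamma$ in $\frac12B$. Then there is a real $\widetilde h\in C^2(\frac12B)$ with $|\widetilde h-h|\leq C$ and
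\[
\|\partial\widetilde h\cdot u\|_\varphi^2\leq C\E_\varphi(u)
\]
for all test forms supported in $\frac12B$.
\end{enumerate}
\end{prop}

\begin{proof}
The statement is invariant under translations and dilations, so let $B=2\B$ and $\Lambda=\Lambda(B)$. The function $\psi$ of Lemma \ref{gauge} satisfies $|\psi|+|\Delta\psi|\leq C\Lambda$ on $2\B$. By the interior gradient estimate it is $C\Lambda$-Lipschitz on $\overline\B$. Also, $J_\psi=J_\varphi$ on discs in $\B$.

Suppose that $b$ is $2\Lambda$-Lipschitz on $\B$ and that, in the notation of Lemma \ref{travel},
\begin{equation}\label{b-cond}
J_b(f)\geq-\Xi\qquad\text{for all $\mathcal A\geq1$ and all discs in $\B$ of area at most $\mathcal A$.}
\end{equation}
Then $J_{\psi+b}(f)\geq-\log(e\Lambda\mathcal A)$ for these discs. So Theorem \ref{approx} applies to $g=\psi+b$ with $m=C\ell$. The function $\tau=\Psi-\psi\in C^2(\B)$ satisfies
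\begin{equation}\label{tau}
H_\varphi+H_\tau\geq0,\qquad|\tau-b|\leq C_2\ell,
\end{equation}
where $C_2\geq1$ depends only on $n$.

(i) By \eqref{k-upper}, $M\leq\Lambda I$. Hence $b(z)=-(Mz,z)/C_1$ is $2\Lambda$-Lipschitz, and it satisfies \eqref{b-cond} by Lemma \ref{travel}(ii). Put $\sigma=(\tau-b)/(C_2\ell)$. Since $H_\varphi\geq0$ and $C_2\ell\geq1$,
\[
H_\varphi+H_\sigma\geq\frac{H_\varphi+H_\tau-H_b}{C_2\ell}\geq\frac M{C_1C_2\ell}.
\]

(ii) Put $T=4C_1C_2$ and define real functions $b_1,b_2$ by $b_1+ib_2=4C_2\ell\,e^{ih/T}$. The increment of $b_j$ along a curve is at most $C_1^{-1}\int k_\varphi(\gamma,\gamma')$. In particular $b_j$ is $\sqrt\Lambda$-Lipschitz. Applying this bound to the images under $f$ of the radii of $\D$, and using Lemma \ref{travel}(i), we obtain \eqref{b-cond} for $b_j$. Let $\tau_j$ be as in \eqref{tau} and put $\sigma_j=\tau_j/(5C_2\ell)$. Then
\[
|\sigma_j|\leq1,\qquad H_\varphi+H_{\sigma_j}\geq0,\qquad\big|\sigma_1+i\sigma_2-\tfrac45e^{ih/T}\big|\leq\tfrac25.
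\]
Using the principal argument, define
\[
\widetilde h=h+T\operatorname{Arg}\big((\sigma_1+i\sigma_2)e^{-ih/T}\big).
\]
Then $|\widetilde h-h|\leq T$, and $\widetilde h/T$ is a continuous branch of the argument of $\sigma_1+i\sigma_2$, whose modulus is at least $2/5$. So $\widetilde h$ is $C^2$ and
$|\partial\widetilde h\cdot u|\leq\frac52T(|\partial\sigma_1\cdot u|+|\partial\sigma_2\cdot u|)$. Lemma \ref{twist} completes the proof.
\end{proof}

\subsection{The bottom of the spectrum on a ball}
Let $\lambda(B)$ be the infimum of $\E_\varphi(u)/\|u\|_\varphi^2$ over non-zero test forms supported in $B$.

\begin{thm}\label{local-thm}
Let $\varphi$ be any weight, $B=B(z,R)$ and $\ell=\ell(B)$.
\begin{enumerate}
\item[\emph{(i)}] If $M$ is as in Proposition \ref{barrier}, then $\E_\varphi(u)\geq c\ell^{-1}\int(Mu,u)e^{-2\varphi}$ for test forms supported in $\frac12B$. In particular,
\[
\lambda(\tfrac12B)\geq\frac{c}{\ell\,\sup_{\frac12B}r_\varphi^2}.
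\]
\item[\emph{(ii)}] Conversely, if $\lambda(B)\geq C\ell^2R^{-2}$, then $r_\varphi(z)\leq C\ell\,\lambda(B)^{-1/2}$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) follows from Proposition \ref{barrier}(i) and Lemma \ref{twist}.

For (ii), assume $B=\B$ and $\varphi(0)=0$, and write $\lambda=\lambda(\B)$, $\Lambda=\Lambda(\B)$. First note that $\lambda\leq C\Lambda$. Indeed, take $F$ from Lemma \ref{gauge} and a standard cut-off $\chi$, both on $B(0,\Lambda^{-1/2})$, and insert $\chi e^Fd\overline z_1$ in \eqref{MKH}.

Let $\widetilde\varphi=\varphi+|w|^2$, so that $\|u\|^2_{\widetilde\varphi}\leq\E_{\widetilde\varphi}(u)$ by \eqref{MKH}. If now $\chi\in C_c^\infty(\B)$ is a fixed cut-off equal to $1$ on $\frac12\B$, every test form satisfies
\[
\lambda\|\chi u\|_{\widetilde\varphi}^2\leq\E_\varphi(\chi u)\leq C\big(\E_{\widetilde\varphi}(u)+\|u\|^2_{\widetilde\varphi}\big)\leq C\E_{\widetilde\varphi}(u).
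\]
So Lemma \ref{agmon} applies to $\widetilde\varphi$ and $h(w)=c_1\sqrt\lambda\min\{|w|,\frac12\}$, for a small $c_1=c_1(n)$. We use it, together with Lemma \ref{gauge}, on balls of radius $(16n\Lambda)^{-1/2}$. The oscillation of $h$ on such a ball is bounded, since $\lambda\leq C\Lambda$. For $G=K_{\widetilde\varphi}(\cdot,0)$ we get
\[
\log|G|-C_3\ell\leq\varphi-h\quad\text{on }\tfrac34\B,
\]
with $C_3=C_3(n)$. Moreover, $G(0)\geq c$ by (E3). Define $\Phi=\max\{\log|G|-C_3\ell,\ \varphi-c_1\sqrt\lambda/2\}$ on $\frac34\B$, and $\Phi=\varphi-c_1\sqrt\lambda/2$ outside $\frac12\B$. The two definitions agree on the overlap. Thus $\Phi$ is plurisubharmonic, $\Phi\leq\varphi-h$ and $\Phi(0)\geq-C\ell$. It follows that
\begin{equation}\label{h-mean}
\fint_\T h\circ f\leq J_\varphi(f)+C\ell\qquad\text{for every disc with }f(0)=0.
\end{equation}

Now let $f(0)=0$ and $J_\varphi(f)\leq1$. Let $\phi$ be a conformal map, fixing $0$, from $\D$ onto the component of $\{\zeta\in\D:|f(\zeta)|<\frac12\}$ that contains $0$. By Littlewood's subordination principle, $f_s=f\circ\phi(s\,\cdot)$ satisfies $J_\varphi(f_s)\leq1$. So \eqref{h-mean} gives $\fint_\T|f_s|\leq\delta:=C\ell/\sqrt\lambda$, and hence
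\[
|f'(0)||\phi'(0)|\leq\delta.
\]
If the constant in the hypothesis is large enough, then $\delta\leq1/4$. Where the radial limit $\phi^*$ has modulus less than $1$, we have $|f\circ\phi^*|=1/2$. This therefore happens on a set of normalized measure at most $1/2$. By Koebe's theorem, $|\phi^*|\geq|\phi'(0)|/4$. Since $\log|\phi(\zeta)/\zeta|$ is bounded and harmonic,
\[
\log|\phi'(0)|=\fint_\T\log|\phi^*|\geq\frac12\log\frac{|\phi'(0)|}4.
\]
Thus $|\phi'(0)|\geq1/4$, and $|f'(0)|\leq4\delta$.
\end{proof}

\subsection{Global coercivity}

\begin{thm}\label{global}
Let $\varphi$ be a doubling weight and $\kappa\geq\rho$ a radius function. There is an allowable $c_0>0$ such that, if \eqref{disc-cond} holds on $\C^n$, then $\Box_\varphi$ is $\kappa^{-1}$-coercive and
\begin{equation}\label{localization}
K_{B(z,\kappa(z))}(z)\lesssim K_\varphi(z,z)\qquad\forall z\in\C^n.
\end{equation}
\end{thm}

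\begin{proof}
By (R3) and Proposition \ref{barrier}(i), each ball $B(z,\kappa(z)/2)$ carries a function $\sigma$ with
\[
|\sigma|\leq1,\qquad H_\varphi+H_\sigma\geq N\kappa(z)^{-2}I,
\]
where $N$ is an allowable multiple of $c_0^{-2}$. Lemma \ref{twist} and \eqref{IMS} give
\[
N\|\kappa^{-1}u\|_\varphi^2\lesssim\sum_j\E_\varphi(\chi_ju)\lesssim\E_\varphi(u)+\|\kappa^{-1}u\|_\varphi^2,
\]
with constants independent of $N$. Coercivity follows if $N$ is large enough.

To prove \eqref{localization}, rescale so that $z=0$ and $\kappa(z)=1$. If $N\geq50$, the function $\varphi+\sigma+\frac N2(\frac1{16}-|w|^2)$ is larger than $\varphi$ for $|w|\leq\frac18$, and smaller than $\varphi$ for $\frac38\leq|w|<\frac12$. Its maximum with $\varphi$, extended by $\varphi$, is a plurisubharmonic function $\Phi_0$ on $\C^n$. It satisfies $0\leq\Phi_0-\varphi\leq N$, and $H_{\Phi_0}\geq\frac N2I$ on $\frac18\B$.

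Fix $\chi\in C_c^\infty(\frac18\B)$ with $0\leq\chi\leq1$ and $\chi=1$ near $0$. If $N\geq C$, then $\Phi=\Phi_0+n\chi\log|w|$ is plurisubharmonic on $\C^n$, and $\Phi-|w|^2$ is plurisubharmonic on $\frac18\B$. We now fix $c_0$ so that all these conditions on $N$ hold.

Let $F$ be holomorphic on $\B$ with $\int_\B|F|^2e^{-2\varphi}\leq1$. By (E2) there is $v$ with $\dbar v=F\dbar\chi$ and $\|v\|_\varphi\lesssim\|v\|_\Phi\lesssim1$. The pole of $\Phi$ forces $v(0)=0$. So $\chi F-v$ is entire, has norm $\lesssim1$, and equals $F(0)$ at the origin.
\end{proof}

\begin{cor}\label{growth}
Let $\varphi$ be a doubling weight.
\begin{enumerate}
\item[\emph{(i)}] There is $C_0=C_0(n,C_\varphi)$ such that
\[
\kappa_\varphi(z):=\sup_{w\in\C^n}\left\{C_0\,r_\varphi(w)\sqrt{\log\frac{e\,r_\varphi(w)}{\rho(w)}}-\frac{|z-w|}2\right\},
\]
if finite, is a radius function with $\kappa_\varphi\geq\rho$ that satisfies \eqref{disc-cond}.
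\item[\emph{(ii)}] Let $\alpha>-1$, and allow constants to depend on $\varphi$ and $\alpha$. If $r_\varphi(z)\leq C(1+|z|)^{-\alpha}$, then $\kappa_\varphi$ is finite and $\Box_\varphi$ is $\mu$-coercive with
\[
\mu(z)=c(1+|z|)^\alpha/\sqrt{\log(2+|z|)}.
\]
Conversely, if $\Box_\varphi$ is $c(1+|z|)^\alpha$-coercive, then
\[
r_\varphi(z)\leq C(1+|z|)^{-\alpha}\log(2+|z|).
\]
\end{enumerate}
\end{cor}

In particular, $\kappa_\varphi$ is finite whenever $\Box_\varphi$ is $\kappa^{-1}$-coercive for some bounded $\kappa$, as is assumed in \eqref{old}.

\begin{proof}
(i) The function $\kappa_\varphi$ is $\frac12$-Lipschitz and $\kappa_\varphi\geq r_\varphi\geq\rho$, so it is a radius function with constant $2$. The map $t\mapsto t/\sqrt{\log(et/\rho)}$ increases for $t\geq\rho$. Its value at $t=C_0r_\varphi\sqrt{\log(er_\varphi/\rho)}$ is at least $C_0r_\varphi/\sqrt{2+\log C_0}$, which exceeds $r_\varphi/c_0$ for large $C_0$.

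(ii) Since $\Delta\varphi$ grows polynomially, $\log(1/\rho(w))\leq C\log(2+|w|)$ and $\ell(B(z,R))\leq C\log(2+|z|+R)$. Under the first hypothesis, the positive term in the definition of $\kappa_\varphi$ is at most $C(1+|w|)^{-\alpha}\sqrt{\log(2+|w|)}$, which is $o(|w|)$. Hence $\kappa_\varphi$ is finite, and for large $|z|$ only points with $|w-z|\leq|z|/2$ matter in the supremum. This gives $\kappa_\varphi\leq1/\mu$, and Theorem \ref{global} applies. For the converse, use Theorem \ref{local-thm}(ii) with $R=|z|/2$ when $|z|$ is large, and with a fixed large $R$ for the remaining $z$.
\end{proof}

\section{Pointwise bounds for the kernel}\label{bergman-sec}

Given a doubling weight and a radius function $\kappa\geq\rho$, recall that $L=\log(e\kappa/\rho)$, and put
\[
d_*(z,w):=\inf_\gamma\int_0^1\frac{k_\varphi(\gamma(t),\gamma'(t))}{L(\gamma(t))}\,dt,
\]
where $\gamma$ runs over the piecewise $C^1$ curves from $z$ to $w$. We can now prove the main result.

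\begin{thm}\label{main}
Let $\varphi$ be a doubling weight and $\kappa\geq\rho$ a radius function. Assume that at least one of the following holds:
\begin{enumerate}
\item[\emph{(a)}] $r_\varphi\leq c_0\kappa/\sqrt L$, with $c_0$ as in Theorem \ref{global};
\item[\emph{(b)}] $\Box_\varphi$ is $\kappa^{-1}$-coercive.
\end{enumerate}
Then there is an allowable $\eps>0$ such that, for all $z,w\in\C^n$,
\begin{align}
|K_\varphi(z,w)|&\lesssim e^{\varphi(z)+\varphi(w)}\,\frac{e^{-\eps(d_\kappa(z,w)+d_*(z,w))}}{\rho(z)^n\rho(w)^n},\label{main1}\\
|K_\varphi(z,w)|&\lesssim\sqrt{K_{B(z,\kappa(z))}(z)\,K_{B(w,\kappa(w))}(w)}\;e^{-\eps d_\kappa(z,w)}.\label{main2}
\end{align}
In case \emph{(a)}, and in particular for $\kappa=\kappa_\varphi$ when this is finite,
\begin{equation}\label{main3}
|K_\varphi(z,w)|\lesssim\sqrt{K_\varphi(z,z)K_\varphi(w,w)}\;e^{-\eps d_\kappa(z,w)}.
\end{equation}
\end{thm}

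\begin{proof}
By Theorem \ref{global}, (a) implies (b), and in case (a) the bound \eqref{main3} follows from \eqref{main2}. So assume (b), and fix $z$ and $w$.

By (R1) and coercivity, $\eps\min\{d_\kappa(z,\cdot),d_\kappa(z,w)\}$ satisfies the hypothesis of Lemma \ref{agmon} for an allowable $\eps$. Taking $U=B(z,\kappa(z))$ and $V=B(w,\kappa(w))$ gives \eqref{main2}.

For \eqref{main1}, put $d=d_\kappa+d_*$ and $h=\min\{d(z,\cdot),d(z,w)\}$. Let $B_j$ and $\chi_j$ be as in (R2). On $B_j$, the function
\[
h_j:=\min\{d_\kappa(z,x_j)+d_*(z,\cdot),\ d(z,w)\}
\]
satisfies $|h_j-h|\lesssim1$. By (R3), a small allowable multiple of $h_j$ satisfies the hypothesis of Proposition \ref{barrier}(ii) on $\frac12B_j$. We obtain $\widetilde h_j\in C^2(\frac12B_j)$ such that, for every test form $u$,
\[
|\widetilde h_j-h|\lesssim1,\qquad\|\partial\widetilde h_j\cdot(\chi_ju)\|_\varphi^2\lesssim\E_\varphi(\chi_ju).
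\]
By (R1), $h\equiv d(z,w)$ on all but finitely many of the $B_j$. On those balls we choose $\widetilde h_j=h$.

The function $\widetilde h=\sum\chi_j^2\widetilde h_j$ is $C^2$ and constant outside a compact set, and $|\widetilde h-h|\lesssim1$. Since $\sum\partial(\chi_j^2)=0$,
\[
\partial\widetilde h\cdot u=\sum_j\chi_j\,\partial\widetilde h_j\cdot(\chi_ju)+\sum_j(\widetilde h_j-h)\,\partial(\chi_j^2)\cdot u.
\]
By \eqref{IMS} and (b),
\[
\|\partial\widetilde h\cdot u\|_\varphi^2\lesssim\sum_j\E_\varphi(\chi_ju)+\|\kappa^{-1}u\|_\varphi^2\lesssim\E_\varphi(u).
\]
So Lemma \ref{agmon} applies to $\eps\widetilde h$ for an allowable $\eps$. Take $U=B(z,\rho(z))$ and $V=B(w,\rho(w))$. These balls have $d$-diameter $\lesssim1$, by \eqref{k-upper} and because $L\geq1$ and $\kappa\geq\rho$. Hence $\sup_U\widetilde h-\inf_V\widetilde h+d(z,w)\lesssim1$. Lemma \ref{gauge} bounds $K_U(z)$ and $K_V(w)$, and \eqref{main1} follows.
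\end{proof}

\section{Examples}\label{ex-sec}

\subsection{Two classes of weights with computable discs}
Suppose first that $\varphi$ is convex. For every disc,
\[
f(0)+\tfrac12f'(0)\zeta=\fint_{\xi\in\T}f(\zeta\xi)(1+\Re\xi).
\]
By Jensen's inequality, $J_\varphi$ of this linear disc is at most $J_\varphi(f)$. So linear discs compute $k_\varphi$ up to a factor $2$. If $\varphi$ is also a polynomial, \eqref{green} and the equivalence of norms on polynomials of bounded degree show that $k_\varphi(z,v)$ is comparable to
\[
\sum_{j,l\geq1}\Big|\partial_\zeta^j\dbar_\zeta^{\,l}\varphi(z+\zeta v)\big|_{\zeta=0}\Big|^{1/(j+l)},
\]
with constants depending only on the degree.

Suppose next that $\varphi=|F|^2$, where $F:\C^n\to\C^N$ is any non-constant holomorphic polynomial map. This includes the monomial weights of \cite{dallara2}. For a disc centered at $z$ we have $J_\varphi(f)=\fint_\T|F\circ f-F(z)|^2$. If this is at most $1$, then $|F'(z)f'(0)|\leq1$, and $|F\circ f-F(z)|<1$ on $\frac12\overline\D$. Let $S(z)$ be the connected component of $\{w:|F(w)-F(z)|<1\}$ containing $z$. Cauchy's estimate gives
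\[
k_\varphi(z,v)\geq|F'(z)v|,\qquad r_\varphi(z)\leq2\operatorname{diam}S(z).
\]

\subsection{The logarithm in Theorem \ref{local-thm}(i) is sharp}
This example uses concentrated integer fluxes, in the spirit of \cite{CF}. Let $n=1$, let $t>0$ be small, and let $G$ be an entire function with simple zeros exactly on $t\Z^2$. Let $\varphi$ be the convolution of $\log|G|$ with a standard radial mollifier of radius $t^2$. Then $\ell=\ell(\B)$ is comparable to $\log(1/t)$.

By \eqref{green}, $J_\varphi(f)\geq c\int_{f(\frac12\D)}\Delta\varphi$. By Bloch's theorem, $f(\frac12\D)$ contains a planar disc of radius $c|f'(0)|$. Hence $r_\varphi\leq Ct$.

Let $\chi$ be the product of a fixed cut-off on $\frac12\B$ and a logarithmic cut-off, which vanishes within distance $t^2$ of the lattice and equals $1$ at distance at least $t/4$. We have $\varphi=\log|G|$ where $\chi\neq0$. Inserting $\chi G\,d\overline z$ in \eqref{MKH} gives
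\[
\lambda(\tfrac12\B)\leq\frac{\int|\nabla\chi|^2}{4\int\chi^2}\leq\frac C{t^2\log(1/t)}\leq\frac C{\ell\,\sup r_\varphi^2}.
\]

\subsection{A logarithm is needed in Theorem \ref{local-thm}(ii)}
A related phenomenon for domains was found in \cite{WYZ}. On $\C^2$ let $\varphi=a|z_2|^2$, where $a=e^{N(1+|z_1|^2)}\geq N^2$ and $N\geq1$. Then $\ell(\B)$ is comparable to $N$, and $r_\varphi(0)=+\infty$ because $\varphi$ vanishes on $\{z_2=0\}$. On $\B$,
\[
(H_\varphi u,u)=a|u_2+N\overline z_1z_2u_1|^2+N\varphi|u_1|^2\geq\tfrac N2|u_2|^2.
\]
For $g\in C_c^\infty(\C)$, Poincar\'e's inequality applied to a cut-off of $g$ near $0$ gives
\[
\int_\C|g|^2e^{-2|\xi|^2}\leq C\int_\C\big(|\dbar g|^2+|\xi|^2|g|^2\big)e^{-2|\xi|^2}.
\]
Apply this to $u_1$, for each fixed $z_1$, in the variable $\xi=\sqrt a\,z_2$. With \eqref{MKH} we get $N\|u_1\|_\varphi^2\leq C\E_\varphi(u)$. Hence $\lambda(\B)\geq c\,\ell(\B)$. The threshold $\ell^2R^{-2}$ in Theorem \ref{local-thm}(ii) therefore cannot be lowered to $o(\ell)R^{-2}$.

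\appendix

\section{Proof of the determinant inequality (Lemma \ref{szego})}

Give the Hardy space $\mathcal H=H^2(\D,\C^n)$ the equivalent scalar product $\fint_\T(Wp,q)$. Multiplication by $\zeta$ is an isometry whose range has codimension $n$, and $\bigcap_k\zeta^k\mathcal H=\{0\}$. Let $e_1,\dots,e_n$ be an orthonormal basis of $\mathcal H\ominus\zeta\mathcal H$. Then the functions $\zeta^ke_j$, $k\geq0$, form an orthonormal basis of $\mathcal H$.

Let $G$ be the matrix with columns $e_j$. Orthonormality says that all Fourier coefficients of $G^*WG-I$ vanish. So $G^*WG=I$ almost everywhere on $\T$, and $G$ is bounded. Completeness gives $G\mathcal H=\mathcal H$, so $G^{-1}$ has entries in $H^2$. It is bounded on $\T$, hence on $\D$. Therefore $\log|\det G|$ is bounded and harmonic, and
\[
\fint_\T\log\det W=-2\log|\det G(0)|.
\]
Polynomials are dense in $\mathcal H$, so the hypothesis gives $|e_j(0)|\leq1$. By Hadamard's inequality $|\det G(0)|\leq1$, which proves the lemma. \qed

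\end{document}
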